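\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{prop}[thm]{Proposition}
  \newtheorem*{thmphrase}{Theorem~\ref{thm:phrases}}
  \newtheorem*{thmbraid}{Theorem~\ref{thm:braids}}
  \newtheorem*{thmvirtual}{Theorem~\ref{thm:virtual}}
\theoremstyle{definition}
  \newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cyclic}[1]{\Z/#1\Z}
\newcommand{\trivial}{\emptyset}
\numberwithin{equation}{section}

\begin{document}
\title[Finite type invariants do not classify links]{Finite type invariants do not classify Gauss phrases or virtual links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that finite type invariants, in the sense of Goussarov, Polyak and Viro, are not complete for links, even when all coefficient groups are used together. There are infinitely many homotopy classes of two-component Gauss phrases which no such invariant separates from the trivial phrase. There are also two distinct oriented virtual links, with unnumbered components, on which all such invariants agree. In contrast, we show that finite type invariants of open homotopy separate all Gauss braids.
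\end{abstract}
\maketitle

\section{Introduction}

A Gauss phrase is a list of words in which each letter used is used twice. An oriented virtual link diagram gives a Gauss phrase: each component contributes the word which records the real crossings met along it. The Reidemeister moves, together with changes of base point, then become an equivalence relation on Gauss phrases called homotopy. If the base points are kept fixed, the relation is called open homotopy. These notions are due to Turaev \cite{Turaev:Words,Turaev:Knots}.

Turaev conjectured that all Gauss words, that is, all one-component Gauss phrases, are trivial under open homotopy. Gibson \cite{Gibson:words} and Manturov \cite{Manturov:knots} showed that this is false. It is then natural to look for a family of invariants which tells all homotopy classes apart.

The obvious candidate is the family of finite type invariants. These are the invariants which can be calculated by counting subphrases with a bounded number of letters. Goussarov, Polyak and Viro introduced them for virtual knots and links \cite{GPV}, and Gibson and Ito extended the definition to Gauss phrases and other nanophrases \cite{GibsonIto}. For Gauss words the universal invariants of low degree were calculated in \cite{FYY}. To ask whether these invariants are complete is to ask the analogue of the well-known question about Vassiliev invariants of classical knots and links. Completeness is known for classical braids \cite{BarNatan}, for Merkov's flat braids \cite{Merkov} and for pure virtual braids on three strands \cite{BMVW}.

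In this paper we show that for links the answer is no. Throughout, a finite type invariant may have any degree and may take values in any abelian group.

\begin{thmphrase}
There are infinitely many homotopy classes of two-component Gauss phrases on which every finite type invariant has the same value as on the trivial phrase.
\end{thmphrase}

One such phrase is $ABCDEFGHIJ|ADGJCFIBEH$. For virtual links we prove the following.

\begin{thmvirtual}
There are two distinct oriented virtual links, each with four unnumbered components, on which every finite type invariant has the same value. The same is true of flat virtual links.
\end{thmvirtual}

Both results come from one family of links $V(d,r)$ in the thickened torus, indexed by a positive integer $d$ and a unit $r$ modulo $d$. We show that an invariant with values in $\cyclic{p^k}$ can only see $r$ modulo the largest power of the prime $p$ dividing $d$. The reason is that these links come from rotations of an annulus, and rotations which are not conjugate as braids become conjugate in suitable finite quotients. For Gauss phrases only the prime $2$ matters, and so the odd part of $r$ is lost. For virtual links every prime matters, but different primes can be made to match up the components in different ways.

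We also show that this failure does not occur for braids. Gauss braids form a group $G_m$, which Manturov calls the free braid group and denotes by $G_m^2$ \cite{Manturov:Coxeter}.

\begin{thmbraid}
Any two distinct elements of $G_m$ are separated by a finite type invariant of open homotopy with values in $\cyclic{2}$.
\end{thmbraid}

In particular, $G_m$ is residually a finite $2$-group. The proof uses a sum of smoothings like the one in Gibson's invariant $z$ \cite{Gibson:words}, which in turn follows Henrich \cite{Henrich}.

Our counterexamples need more than one component. We have not been able to decide whether finite type invariants classify Gauss words. Theorem~\ref{thm:virtual} also leaves open the case of virtual links with numbered components.

The paper is organized in the following way. Sections~\ref{sec:phrases} and~\ref{sec:finite} contain definitions and some elementary facts about finite type invariants. In Section~\ref{sec:annular} we construct the links $V(d,r)$ and determine an upper limit to what each prime can see of them. We apply this to Gauss phrases in Section~\ref{sec:closed}. Section~\ref{sec:open} treats Gauss braids and Section~\ref{sec:virtual} treats virtual links.

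Some of the ideas have appeared in other settings. Eisermann found knots in $S^2\times S^1$ which rational Vassiliev invariants do not distinguish \cite{Eisermann}. Funar used elements which are conjugate in many finite quotients, without being conjugate, to find torus bundles with the same quantum invariants \cite{Funar}. The relation between $G_m$ and Coxeter groups is due to Manturov \cite{Manturov:Coxeter}. The use of a reflection cocycle to recognize a Coxeter group, which we need in Section~\ref{sec:open}, is due to Dyer \cite{Dyer}.

\section{Gauss phrases}\label{sec:phrases}

A \emph{Gauss phrase} with $m$ components is a sequence of words $w_1|\dotso|w_m$ in which every letter that occurs does so exactly twice. We identify phrases which differ only in the names of their letters. The \emph{rank} of a phrase is its number of letters, and the \emph{trivial phrase} is the one of rank $0$. A letter is \emph{mixed} if its two occurrences lie in different components.

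We use the following moves and their inverses.
\begin{equation*}
\begin{array}{ll}
\text{H1:} & \text{delete a subword } AA,\\
\text{H2:} & \text{delete subwords } AB \text{ and } BA,\\
\text{H2a:} & \text{delete subwords } AB \text{ and } AB,\\
\text{H3:} & \text{replace subwords } AB,\ AC,\ BC \text{ by } BA,\ CA,\ CB,\\
\text{Shift:} & \text{move the first letter of a component to its end.}
\end{array}
\end{equation*}
Each subword lies inside a single component. The subwords in a move may lie in any components and may appear in any order. Turaev's definition uses only H1, H2 and one ordering of H3, and he derives H2a and the other orderings from these without using the shift move \cite{Turaev:Words}.

The equivalence relation generated by all the moves is \emph{homotopy}. If the shift move is omitted we get \emph{open homotopy}. If permutations of the components are added to homotopy we get \emph{unordered homotopy}. Deleting a component, together with both occurrences of all its letters, takes homotopic phrases to homotopic phrases.

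We call a two-component phrase \emph{reduced} if it has positive rank, all its letters are mixed, and no two letters are cyclically adjacent in both components. We need the following result of Manturov.

\begin{prop}\label{prop:reduced}
Under unordered homotopy, a reduced phrase is not equivalent to the trivial phrase, or to a reduced phrase of different rank.
\end{prop}

\begin{proof}
Regard a phrase as a four-valent graph whose vertices are the letters, with the pairs of opposite edges specified. Manturov defines the bracket of a two-component phrase to be the sum of all the ways of smoothing its non-mixed letters. The sum is taken in the vector space over $\cyclic{2}$ spanned by such graphs modulo the second Reidemeister move, in which any graph containing a circle without vertices is zero. He proves that the bracket is invariant under unordered homotopy. He also shows that graphs with no such circle and no decreasing second Reidemeister move represent distinct non-zero elements \cite[Theorems~1 and~4]{Manturov:links}. The bracket of a reduced phrase is its own graph, which is of this kind. The bracket of the trivial phrase is zero.
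\end{proof}

A \emph{decorated phrase} is a Gauss phrase in which each letter has a sign and one of its two occurrences is marked as an overpass. This is the same thing as a Gauss diagram with base points. Oriented \emph{virtual links} with numbered components are the classes of decorated phrases under the shift move and the Reidemeister moves \cite{GPV,Turaev:Knots}. If permutations of the components are also allowed, we say that the components are \emph{unnumbered}. \emph{Flat virtual links} are virtual links modulo crossing changes.

A diagram on an oriented surface $\Sigma$ gives a decorated phrase, and isotopic links in $\Sigma\times\mathbb{R}$ give the same virtual link \cite{Kauffman}. Forgetting the decorations takes a virtual link to a homotopy class of Gauss phrases. This map factors through flat virtual links.

\section{Finite type invariants}\label{sec:finite}

In this section we fix one of the equivalence relations of Section~\ref{sec:phrases} and a number of components. A phrase means a Gauss phrase or a decorated phrase, as appropriate.

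Let $v$ be an invariant with values in an abelian group, and let $w$ be a phrase. For a set $S$ of letters of $w$, we write $w_S$ for the phrase obtained by deleting the letters outside $S$. Let $x_A$ be $1$ if $A$ is in $S$ and $0$ otherwise. The function $S\mapsto v(w_S)$ is given by a unique multilinear polynomial in the variables $x_A$. The coefficient of $\prod_{A\in T}x_A$ is $c(w_T)$, where
\begin{equation*}
c(w_T)=\sum_{S\subset T}(-1)^{|T|-|S|}\,v(w_S).
\end{equation*}

We say that $v$ is a \emph{finite type invariant} of degree at most $n$ if this polynomial has degree at most $n$ for every $w$. Equivalently, its difference with respect to any $n+1$ of the variables is zero. The latter is the definition given in \cite{GPV,GibsonIto} by means of semi-virtual crossings.

Two consequences are immediate. First, a product of finite type invariants with values in a commutative ring has finite type. Second, let $v$ have degree at most $n$ and let $X_0,\dotsc,X_n$ be disjoint sets of letters of $w$. Using a single variable for all the letters of each $X_i$ does not raise the degree. So
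\begin{equation}\label{eq:sets}
\sum_{J\subset\{0,\dotsc,n\}}(-1)^{|J|}\,v\Bigl(w\text{ with }\bigcup_{i\in J}X_i\text{ deleted}\Bigr)=0.
\end{equation}

\begin{lem}\label{lem:primes}
If two phrases are separated by a finite type invariant, then they are separated by a finite type invariant with values in $\cyclic{p^k}$ for some prime $p$ and some $k$.
\end{lem}

\begin{proof}
Let $v$ have degree at most $n$. Its values lie in the subgroup generated by the elements $c(w)$ with $w$ of rank at most $n$. There are only finitely many such $w$. In a finitely generated abelian group, any non-zero element has non-zero image under a homomorphism to some $\cyclic{p^k}$. We compose $v$ with such a homomorphism.
\end{proof}

For undecorated phrases only the prime $2$ is needed. This is the reason for the $2$-groups which appear in \cite{GibsonIto,FYY}.

\begin{lem}\label{lem:two}
Let $v$ be an invariant of Gauss phrases of degree at most $n$. Then $2^n(v(w)-v(w_\emptyset))=0$ for every phrase $w$.
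\end{lem}

\begin{proof}
Let $A$ be a letter of a phrase $w$, and write the polynomial of $w$ as $F_0+x_AF_1$, where $F_0$ and $F_1$ do not involve $x_A$. Form $w'$ by replacing each occurrence of $A$ with $AB$, where $B$ is a new letter. In any subphrase of $w'$ which contains both $A$ and $B$, these letters can be removed by H2a. So the polynomial of $w'$ is
\begin{equation*}
F_0+(x_A+x_B-2x_Ax_B)F_1.
\end{equation*}
Comparing top coefficients gives $c(w')=-2c(w)$. After doubling a letter $n$ times the rank exceeds $n$, and so $2^nc(w)=0$ whenever $w$ has positive rank. Finally, $v(w)-v(w_\emptyset)$ is the sum of the $c(w_T)$ over non-empty $T$.
\end{proof}

We also record a standard fact about groups.

\begin{lem}\label{lem:group}
Let $H$ be a finitely generated group and let $I$ be the augmentation ideal of the group ring $(\cyclic{p^k})[H]$. Then
\begin{equation*}
K=\{y\in H \mid y-1\in I^{n+1}\}
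\end{equation*}
is a characteristic subgroup, and $H/K$ is a finite $p$-group.
\end{lem}

\begin{proof}
Each $I^j/I^{j+1}$ is a finitely generated $\cyclic{p^k}$-module. So $I/I^{n+1}$ is a nilpotent ring whose order is a power of $p$, and $1+I/I^{n+1}$ is a finite $p$-group. The subgroup $K$ is the kernel of the natural map from $H$ to this group. Automorphisms of $H$ preserve $I$ and hence $K$.
\end{proof}

\section{Annular braids}\label{sec:annular}

Let $d$ be a positive integer and let $r$ be prime to $d$. Take letters $A_i$ indexed by $\cyclic{d}$ and define the Gauss phrase
\begin{equation*}
T(d,r)=A_0A_1A_2\dotso A_{d-1}\,|\,A_0A_rA_{2r}\dotso A_{(d-1)r}.
\end{equation*}
Let $V(d,r)$ be the virtual link obtained by making every letter positive and putting every overpass on the first component. In this section we prove the following theorem.

\begin{thm}\label{thm:local}
Let $p$ be a prime and let $h$ be the largest power of $p$ dividing $d$, possibly $1$. Let $r$ and $s$ be prime to $d$ and congruent modulo $h$. Let $v$ be a finite type invariant of two-component virtual links with numbered components, taking values in $\cyclic{p^k}$. Then $v(V(d,r))=v(V(d,s))$.
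\end{thm}

Let $B$ be the group of braids on $d$ strands in an annulus. This is the fundamental group of the space of unordered configurations of $d$ points in the annulus, and it is finitely generated. As base configuration we take $d$ equally spaced points on the core circle, indexed in order by $\cyclic{d}$. Let $\pi\colon B\to S_d$ be the permutation homomorphism and let $P$ be its kernel.

Let $\rho$ be the braid which rotates the annulus through $1/d$ of a full turn. Then $\pi(\rho)$ is the permutation $i\mapsto i+1$.

\begin{lem}\label{lem:commute}
The braid $\rho^d$ is central in $B$. If $e$ divides $d$, then any permutation of $\cyclic{d}$ which commutes with $i\mapsto i+e$ is the image of a braid which commutes with $\rho^e$.
\end{lem}

\begin{proof}
Let $R_\theta$ be rotation through $\theta$ turns. Suppose that $\gamma$ is a based loop of configurations, each of which is invariant under $R_{e/d}$. The map $(t,\theta)\mapsto R_\theta(\gamma(t))$, for $0\le\theta\le e/d$, is a square in the configuration space. Its sides are $\gamma$, $\rho^e$, $\gamma$ and $\rho^e$. So $\gamma$ commutes with $\rho^e$. Taking $e=d$ gives the first statement.

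Such loops $\gamma$ are the lifts of braids on $e$ strands in the quotient annulus. A braid in the quotient can permute its $e$ points arbitrarily, and each of its strands can wind round the annulus any number of times. So the lifts give every permutation which commutes with $i\mapsto i+e$.
\end{proof}

We draw a braid $x$ in $B$ on the cylinder $S^1\times[0,1]$, using the radial coordinate of the annulus to decide the overpasses. Gluing the ends of the cylinder gives a diagram on the torus. To this we add the circle $S^1\times\{0\}$, passing over all $d$ strands and oriented so that these crossings are positive. Suppose that $\pi(x)$ is a $d$-cycle. Then the result is a two-component virtual link $L(x)$, in which we take the added circle to be the first component.

The link $L(x)$ depends only on the conjugacy class of $x$. Indeed, conjugate braids have isotopic closures in the thickened torus, and the added circle lies in a separate layer above the isotopy.

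The braid $\rho$ has a diagram with no crossings. It follows that
\begin{equation}\label{eq:rho}
L(\rho^r)=V(d,r)\qquad\text{and}\qquad L(x\rho^d)=L(x).
\end{equation}
The second equality holds because $\rho^d$ is pure, so that the two diagrams have the same decorated phrase. In the same way, suppose that a pure braid is one factor in a product. Deleting all the letters of that factor from the decorated phrase has the same effect as omitting the factor.

\begin{lem}\label{lem:quotient}
Let $v$ be as in Theorem~\ref{thm:local}. There is a normal subgroup $U$ of $B$ with the following properties.
\begin{enumerate}
\item $U$ is contained in $P$, and $P/U$ is a finite $p$-group.
\item $U$ contains $\rho^d$.
\item If $\pi(x)$ is a $d$-cycle, then $v(L(x))$ depends only on the conjugacy class of $x$ in $B/U$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $v$ have degree at most $n$. The group $P$ has finite index in $B$ and so is finitely generated. Define $I$ and $K$ as in Lemma~\ref{lem:group} with $H=P$. Then $K$ is normal in $B$. By Lemma~\ref{lem:commute}, so is $U=K\langle\rho^d\rangle$, and the first two properties hold.

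Fix $x$, and extend the function $y\mapsto v(L(xy))$ linearly from $P$ to a function $f$ on $(\cyclic{p^k})[P]$. The ideal $I^{n+1}$ is spanned by the products $(y_0-1)\dotsm(y_n-1)$ with each $y_i$ in $P$. Let $w$ be the decorated phrase of $L(xy_0\dotsm y_n)$ and let $X_i$ be the set of letters coming from the factor $y_i$. The value of $f$ on the product is the left side of \eqref{eq:sets}, which is zero. So $f$ vanishes on $I^{n+1}$, and $v(L(xy))=v(L(x))$ for all $y$ in $K$.

By \eqref{eq:rho} the same equality holds for all $y$ in $U$. Since $L(x)$ is unchanged by conjugation, the third property follows.
\end{proof}

We use the conjugacy part of the Schur--Zassenhaus theorem \cite[9.1.2]{Robinson}. It says, in particular, that if a finite group has a normal $p$-subgroup $Q$ of index prime to $p$, then any two complements to $Q$ are conjugate by an element of $Q$.

\begin{proof}[Proof of Theorem~\ref{thm:local}]
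Take $U$ as in Lemma~\ref{lem:quotient}. By \eqref{eq:rho}, it is enough to show that $\rho^r$ and $\rho^s$ are conjugate in the finite group $B/U$. We work in this group from now on. Here $\rho$ has order $d$, and $\pi$ is injective on $\langle\rho\rangle$.

Write $d=he$, so that $e$ is prime to $p$. The group $\langle\rho\rangle$ is the direct product of $\langle\rho^e\rangle$, of order $h$, and $\langle\rho^h\rangle$, of order $e$. As $r$ and $s$ are congruent modulo $h$, we can write
\begin{equation*}
\rho^r=\xi\alpha,\qquad \rho^s=\xi\beta,
\end{equation*}
where $\xi$ is in $\langle\rho^e\rangle$ and each of $\alpha$ and $\beta$ generates $\langle\rho^h\rangle$. Let $C$ be the centralizer of $\rho^e$ in $B/U$.

Let $u$ be the unit $sr^{-1}$ of $\cyclic{d}$. Then $u\equiv1$ modulo $h$, and so $ue\equiv e$ modulo $d$. Therefore the permutation $i\mapsto ui$ commutes with $i\mapsto i+e$. By Lemma~\ref{lem:commute} it equals $\pi(g)$ for some $g$ in $C$. It conjugates $i\mapsto i+r$ to $i\mapsto i+s$. Setting $\alpha'=g\alpha g^{-1}$, we therefore have
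\begin{equation*}
g\rho^rg^{-1}=\xi\alpha'\qquad\text{and}\qquad\pi(\alpha')=\pi(\beta).
\end{equation*}

Let $Q$ be the intersection of $C$ with $P/U$. It is a normal $p$-subgroup of $C$. The elements $\alpha'$ and $\beta$ lie in $C$ and have order $e$, and $\alpha'\beta^{-1}$ lies in $Q$. So $\langle\alpha'\rangle$ and $\langle\beta\rangle$ are both complements to $Q$ in the group $Q\langle\beta\rangle$. Hence $y\alpha'y^{-1}$ lies in $\langle\beta\rangle$ for some $y$ in $Q$. This element has the same image in $S_d$ as $\beta$, and so it is equal to $\beta$. Since $y$ commutes with $\xi$, conjugation by $yg$ takes $\rho^r$ to $\xi\beta=\rho^s$.
\end{proof}

\section{Homotopy}\label{sec:closed}

We now forget the decorations. The phrase $T(d,r)$ behaves in one of two ways.

If $r\equiv\pm1$ modulo $d$, then, after a shift move if necessary, consecutive pairs of letters can be removed by H2a or H2. So $T(d,r)$ is homotopic to $\trivial|\trivial$ when $d$ is even and to $A|A$ when $d$ is odd.

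If $r\not\equiv\pm1$ modulo $d$, then $T(d,r)$ is reduced. This is because the indices of letters adjacent in the first component differ by $\pm1$, while the indices of letters adjacent in the second component differ by $\pm r$.

\begin{prop}\label{prop:phrases}
Let $h$ be the largest power of $2$ dividing $d$, and let $r$ and $s$ be prime to $d$ and congruent modulo $h$. Then every finite type homotopy invariant of Gauss phrases has the same value on $T(d,r)$ and $T(d,s)$.
\end{prop}

\begin{proof}
Suppose not. By Lemma~\ref{lem:primes}, the two phrases are separated by a finite type invariant $v$ with values in some $\cyclic{p^k}$. By Lemma~\ref{lem:two}, $v$ is constant if $p$ is odd. So $p=2$. Forgetting decorations commutes with deleting letters, so $v$ gives a finite type invariant of virtual links. This invariant separates $V(d,r)$ from $V(d,s)$, which contradicts Theorem~\ref{thm:local}.
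\end{proof}

\begin{thm}\label{thm:phrases}
There are infinitely many homotopy classes of two-component Gauss phrases on which every finite type invariant has the same value as on the trivial phrase.
\end{thm}

\begin{proof}
Let $e$ be an odd integer with $e\ge5$. Then $e-2$ is prime to $2e$ and is not congruent to $\pm1$ modulo $2e$. So the phrases $T(2e,e-2)$ are reduced. By Proposition~\ref{prop:reduced} they are non-trivial and mutually non-homotopic. By Proposition~\ref{prop:phrases} with $h=2$, every finite type invariant has the same value on $T(2e,e-2)$ as on $T(2e,1)$. The latter is homotopic to the trivial phrase.
\end{proof}

\begin{ex}
Taking $e=5$ gives $T(10,3)$, which is the phrase
\begin{equation*}
ABCDEFGHIJ|ADGJCFIBEH.
\end{equation*}
A smaller indistinguishable pair is given by $T(5,2)=ABCDE|ACEBD$ and $A|A$. Both are reduced, so they are not homotopic. However, $A|A$ is homotopic to $T(5,1)$, and Proposition~\ref{prop:phrases} applies with $h=1$.
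\end{ex}

We used Manturov's bracket to tell these phrases apart, which gives the following corollary.

\begin{cor}
Manturov's bracket of two-component Gauss phrases is not determined by the finite type invariants.
\end{cor}

\section{Open homotopy}\label{sec:open}

In this section all invariants are invariants of open homotopy of $m$-component Gauss phrases, with values in $\cyclic{2}$. We write $w\approx w'$ if every finite type invariant has the same value on $w$ and $w'$.

The group $G_m$ of \emph{Gauss braids} has a generator $a_{ij}=a_{ji}$ for each pair of distinct indices between $1$ and $m$. The relations are
\begin{equation*}
a_{ij}^2=1,\qquad a_{ij}a_{kl}=a_{kl}a_{ij},\qquad a_{ij}a_{ik}a_{jk}=a_{jk}a_{ik}a_{ij},
\end{equation*}
where $i$, $j$, $k$ and $l$ are distinct.

A word in the generators gives a Gauss phrase. There is one letter for each factor of the word, and the $i$th component lists in order the factors which involve the index $i$. The first and third relations correspond to H2a and H3, and the second does not change the phrase. So an element of $G_m$ has a well-defined open homotopy class.

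\begin{thm}\label{thm:braids}
Any two distinct elements of $G_m$ are separated by a finite type invariant of open homotopy with values in $\cyclic{2}$.
\end{thm}

Let $A$ be a mixed letter of a phrase $w$, and suppose that the $i$th and $j$th components are $xAy$ and $x'Ay'$. We say that $A$ has \emph{type} $ij$. The \emph{smoothing} $w^A$ is obtained by replacing these components with $xy'$ and $x'y$. Define
\begin{equation*}
z_{ij}(w)=\sum_{A\text{ of type }ij}w^A,
\end{equation*}
an element of the vector space over $\cyclic{2}$ whose basis is the set of $\approx$-classes.

\begin{lem}\label{lem:smooth}
If $w\approx w'$, then $z_{ij}(w)=z_{ij}(w')$.
\end{lem}

\begin{proof}
We first check that $z_{ij}$ is unchanged by H1, H2 and H3. If a letter is not involved in a move, then the move can still be made after smoothing that letter. The letter removed by H1 is not mixed.

Suppose that the letters removed by H2 have type $ij$, and that the two components are $xABy$ and $x'BAy'$. The two smoothings are $xy'|x'BBy$ and $xAAy'|x'y$. They are equivalent by H1, and so they cancel.

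For H3, think of the subwords $AB$, $AC$ and $BC$ as strands $1$, $2$ and $3$. We write $1\xrightarrow{u}2$ for a strand which enters as strand $1$, meets the letters in $u$ and leaves as strand $2$. The smoothings are as follows.
\begin{equation*}
\begin{array}{c|c|c}
\text{Letter} & \text{Before the move} & \text{After the move}\\ \hline
A & 1\xrightarrow{C}2,\ 2\xrightarrow{B}1,\ 3\xrightarrow{BC}3
  & 1\xrightarrow{B}2,\ 2\xrightarrow{C}1,\ 3\xrightarrow{CB}3\\
B & 1\xrightarrow{AC}3,\ 3\to1,\ 2\xrightarrow{AC}2
  & 1\to3,\ 3\xrightarrow{CA}1,\ 2\xrightarrow{CA}2\\
C & 2\xrightarrow{A}3,\ 3\xrightarrow{B}2,\ 1\xrightarrow{AB}1
  & 2\xrightarrow{B}3,\ 3\xrightarrow{A}2,\ 1\xrightarrow{BA}1
\end{array}
\end{equation*}
In the first and last rows the two phrases differ only in the names of letters. In the middle row they become equal after applying H2a to each. So $z_{ij}$ is an invariant.

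Now let $v$ have degree at most $n$, and extend it linearly. For a set $S$ of letters we have
\begin{equation*}
v(z_{ij}(w_S))=\sum_{A\text{ of type }ij}x_A\,v\bigl((w^A)_{S-\{A\}}\bigr),
\end{equation*}
which is a polynomial of degree at most $n+1$. So $v\circ z_{ij}$ has finite type, and $v(z_{ij}(w))=v(z_{ij}(w'))$.

Finite type invariants include the constants and are closed under sums and products. So, given finitely many $\approx$-classes, there is a finite type invariant which is $1$ on any chosen class and $0$ on the others. The lemma follows.
\end{proof}

Let $\Gamma$ be the semidirect product $G_m\rtimes S_m$, where $S_m$ acts by permuting indices. Put $s_{ij}=a_{ij}(ij)$. Moving the transpositions to the right, we find that
\begin{equation*}
s_{ij}s_{ik}s_{ij}=a_{ij}a_{jk}a_{ik}(jk)=a_{ik}a_{jk}a_{ij}(jk)=s_{ik}s_{ij}s_{ik}.
\end{equation*}
So, for distinct indices, we have
\begin{equation}\label{eq:coxeter}
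s_{ij}^2=1,\qquad (s_{ij}s_{kl})^2=1,\qquad (s_{ij}s_{ik})^3=1.
\end{equation}
Let $W$ be the subgroup of $\Gamma$ generated by the $s_{ij}$. It is normalized by $S_m$, and $\Gamma=WS_m$.

We use the following criterion \cite[Chapter~IV, \S1, Theorem~1]{Bourbaki}. Let a group be generated by a set of involutions, and let $\ell$ be the word length. Suppose that whenever $s_1\dotsm s_l$ is a shortest word for an element $x$, and $s$ is a generator with $\ell(sx)\le l$, there is a $q$ with $ss_1\dotsm s_{q-1}=s_1\dotsm s_q$. This is called the \emph{exchange condition}. Then the group is a Coxeter group. That is, it is presented by the relations which give the orders of the generators and of their products in pairs.

\begin{proof}[Proof of Theorem~\ref{thm:braids}]
Let $M$ be the set of $b$ in $G_m$ with $b\approx1$. The relation $\approx$ is preserved by permuting components, and by concatenating componentwise with a fixed phrase on either side. This is because composing a finite type invariant with any of these operations gives another one. So $M$ is a normal subgroup of $\Gamma$, and the $\approx$-classes in $G_m$ are the cosets of $M$. We must show that $M$ is trivial.

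Take a word for an element $b$ of $G_m$. For each factor, write the word as $ua_{ij}u'$ and put $t=us_{ij}u^{-1}$. Smoothing the corresponding letter deletes that factor and exchanges the indices $i$ and $j$ in $u'$. So the smoothing is the phrase of the Gauss braid
\begin{equation*}
u\,(ij)\,u'\,(ij)=t\,b\,(ij).
\end{equation*}
Let $N(b)$ be the sum of the elements $t$ over all the factors, taken in the group ring $(\cyclic{2})[\Gamma/M]$. Then
\begin{equation*}
N(b)=\sum_{i<j}z_{ij}(b)\,(ij)\,b^{-1}.
\end{equation*}
By Lemma~\ref{lem:smooth}, $N(b)$ depends only on the coset $bM$.

Extend $N$ to all of $\Gamma/M$ by setting $N(b\sigma)=N(b)$ for $\sigma$ in $S_m$. From the definition we get
\begin{equation}\label{eq:cocycle}
N(xy)=N(x)+xN(y)x^{-1},\qquad N(s_{ij})=s_{ij}.
\end{equation}

Let $\overline W$ be the image of $W$ in $\Gamma/M$. Its generators $s_{ij}$ are distinct involutions, since they map to distinct transpositions in $\Gamma/G_m=S_m$. Let $s_1\dotsm s_l$ be a shortest word in these generators for an element $x$ of $\overline W$. By \eqref{eq:cocycle},
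\begin{equation*}
N(x)=t_1+\dots+t_l,\qquad\text{where }t_q=s_1\dotsm s_{q-1}s_qs_{q-1}\dotsm s_1.
\end{equation*}
The $t_q$ are distinct, for if two of them were equal we could delete the two corresponding factors without changing $x$. So $N(x)$ has exactly $\ell(x)$ terms.

Suppose that $s$ is a generator with $\ell(sx)\le l$. Since $N(sx)=s+sN(x)s$ has at most $l$ terms, $s$ must be one of the $t_q$. This gives $ss_1\dotsm s_{q-1}=s_1\dotsm s_q$. So $\overline W$ satisfies the exchange condition and is a Coxeter group.

The products $s_{ij}s_{kl}$ and $s_{ij}s_{ik}$ have orders exactly $2$ and $3$ in $\overline W$, because their images in $S_m$ do. So \eqref{eq:coxeter} is a set of defining relations for $\overline W$. These relations already hold in $W$, and so the map from $W$ to $\overline W$ is an isomorphism.

Finally, let $b$ be in $M$ and write $b=x\sigma$ with $x$ in $W$ and $\sigma$ in $S_m$. Then $N(x)=N(b)=0$. So the image of $x$ in $\overline W$ has length $0$, and hence $x=1$. Thus $b$ lies in both $G_m$ and $S_m$, which means that $b=1$.
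\end{proof}

\begin{cor}
The group $G_m$ is residually a finite $2$-group.
\end{cor}

\begin{proof}
Let $b\ne1$, and let $v$ be an invariant of degree at most $n$ with $v(b)\ne v(1)$. Let $I$ be the augmentation ideal of $(\cyclic{2})[G_m]$. By \eqref{eq:sets}, the linear extension of $v$ vanishes on $I^{n+1}$. So $b-1$ is not in $I^{n+1}$, and Lemma~\ref{lem:group} gives a finite $2$-group quotient in which $b$ survives.
\end{proof}

\section{Virtual links}\label{sec:virtual}

Finite type invariants of virtual links are not confined to the prime $2$. To defeat all primes at once we use two copies of the construction in Section~\ref{sec:annular}. We write $\sqcup$ for the split union, which is given by placing two decorated phrases with disjoint sets of letters side by side.

\begin{thm}\label{thm:virtual}
There are two distinct oriented virtual links, each with four unnumbered components, on which every finite type invariant has the same value. The same is true of flat virtual links.
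\end{thm}

\begin{proof}
Let
\begin{equation*}
L=V(12,1)\sqcup V(12,11)\qquad\text{and}\qquad L'=V(12,5)\sqcup V(12,7).
\end{equation*}
The Gauss phrase of $L$ is homotopically trivial, because $1$ and $11$ are congruent to $\pm1$ modulo $12$. Deleting two components from the Gauss phrase of $L'$ leaves the reduced phrase $T(12,5)$. By Proposition~\ref{prop:reduced}, the phrase of $L'$ is therefore not trivial. So $L$ and $L'$ are distinct, however their components are matched, and so are the underlying flat virtual links.

By Lemma~\ref{lem:primes}, it is enough to show that $v(L)=v(L')$ when $v$ is a finite type invariant with values in $\cyclic{p^k}$. If one part of a split union is fixed, then $v$ gives a finite type invariant of the other part. So we may apply Theorem~\ref{thm:local} to each part in turn.

Suppose that $p\ne3$. Then the largest power of $p$ dividing $12$ is $4$ or $1$. As $1\equiv5$ and $11\equiv7$ modulo $4$, we have
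\begin{equation*}
v(L)=v\bigl(V(12,5)\sqcup V(12,7)\bigr)=v(L').
\end{equation*}
Suppose that $p=3$. As $1\equiv7$ and $11\equiv5$ modulo $3$, we have
\begin{equation*}
v(L)=v\bigl(V(12,7)\sqcup V(12,5)\bigr).
\end{equation*}
The link on the right is $L'$, since the components are unnumbered.

A finite type invariant of flat virtual links gives a finite type invariant of virtual links. So the flat virtual links underlying $L$ and $L'$ are not separated either.
\end{proof}

\begin{rem}
If we restrict the coefficients, two numbered components are enough. Let $v$ be a finite type invariant with values in a torsion-free group. Its values generate a free abelian group of finite rank, and any non-zero element of this group survives in some $\cyclic{2^k}$. So Theorem~\ref{thm:local} shows that $v$ does not separate $V(5,1)$ from $V(5,2)$. We saw in Section~\ref{sec:closed} that the Gauss phrases of these links are not homotopic.
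\end{rem}

Homotopy of Gauss phrases is the same as equivalence of virtual links modulo the crossing change and Kauffman's virtual switch \cite[Section~7]{Gibson:words}. So Theorem~\ref{thm:phrases} can be restated in terms of diagrams. The link $V(10,3)$ cannot be turned into the unlink by these two moves and the generalized Reidemeister moves, but no finite type invariant which is unchanged by the two moves can show this.

\end{document}
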